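# Minimax estimation of sparse covariance matrices at every dimension and sparsity level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk for estimating a sparse covariance matrix from sub-Gaussian data under every matrix $\ell_w$ operator norm, $1\le w\le\infty$. No relation is assumed between the sample size $n$, the dimension $p$ and the radius of the weak $\ell_q$ ball that models sparsity. This completes a theorem of Cai and Zhou (2012a), which requires $p$ to be polynomially larger than $n$ and restricts the radius. For matrices with at most $s\ge1$ nonzero off-diagonal entries per row, the squared spectral norm risk is of order $\min\{1,\ p/n,\ s^2\log(e+p/s^2)/n\}$. In general the rate depends on $w$, and we find it with constants that do not.

The lower bound uses a rectangular version of the Cai–Zhou construction. The upper bound is attained by a single multiscale thresholding estimator, which does not depend on the sparsity parameters or on $w$. Its analysis rests on a bound without logarithmic factors for randomly masked sample covariance matrices.

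## 1. Introduction

Sparsity makes a large covariance matrix estimable even when its variables have no natural order. Bickel and Levina (2008) and El Karoui (2008) analysed entrywise thresholding under this assumption. Cai and Zhou (2012a) proved that thresholding is rate optimal when the dimension is polynomially larger than the sample size. This paper finds the optimal rate for all values of the parameters.

Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^p$ with unknown mean and covariance matrix $\Sigma=(\sigma_{ij})$. Fix $0\le q<1$ and $c>0$. Write $\Sigma\in\mathcal G_q(c)$ if, in every column and for every $k$, the $k$th largest off-diagonal entry in magnitude is at most $(c/k)^{1/q}$. For $q=0$ this means that each column has at most $c$ nonzero off-diagonal entries. Let $\mathcal P_q(\tau,c)$ be the set of distributions with $\Sigma\in\mathcal G_q(c)$ and

$$\mathbb P\{|x^T(X_1-\mathbb EX_1)|>t\}\le e^{-t^2/(2\tau)}\quad\text{for all }t>0,\ |x|_2=1.$$

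Denote the $\ell_w\to\ell_w$ operator norm by $\|\cdot\|_w$, and the spectral norm by $\|\cdot\|=\|\cdot\|_2$. The minimax risk is

$$\mathcal R_w=\inf_{\hat\Sigma}\sup_{\mathcal P_q(\tau,c)}\mathbb E\|\hat\Sigma-\Sigma\|_w^2 .$$

The main theorem of Cai and Zhou (2012a) states that

$$\mathcal R_w\asymp c^2\Big(\frac{\log p}{n}\Big)^{1-q}+\frac{\log p}{n},\tag{1}$$

provided that $p\ge n^{1+\eta}$ for a fixed $\eta>0$ and $c\le Mn^{(1-q)/2}(\log p)^{-(3-q)/2}$. See Cai, Ren and Zhou (2016) for a survey.

Two other results indicate that (1) cannot hold in general. Rigollet and Tsybakov (2012), discussing Cai and Zhou (2012b), proved a lower bound for $w=1$ without the condition on $p$. It has $\log(1+c_0p/(cn^{q/2}))$ in place of $\log p$, and they conjectured that it is sharp. Deshpande and Montanari (2016) studied a Gaussian spiked model, in which $\Sigma-I$ has low rank and is supported on $s$ coordinates. They showed that soft thresholding at a lower level has squared spectral error $O(s^2\log(e+p/s^2)/n)$. Their argument uses the independent Gaussian noise of that model. To our knowledge, neither a matching lower bound nor such an upper bound was available for $\mathcal P_q(\tau,c)$.

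To state our result, put

$$s=cn^{q/2},\qquad b=1\wedge\sqrt{\frac pn},\qquad \delta=1\wedge\sqrt{\frac{\log p}{n}} .$$

Here $s$ bounds the number of off-diagonal entries of size at least $n^{-1/2}$ in a column. The quantity $b$ is the spectral norm rate without sparsity, and $\delta$ is the cost of estimating the diagonal. The norm enters through

$$u=\max\Big\{w,\frac{w}{w-1}\Big\}\in[2,\infty],\qquad \alpha=\frac2u\in[0,1].$$

Define

$$L_1=\log\Big(e+\frac{p}{n\wedge s}\Big),\qquad L_2=\log\Big(e+\frac{p}{n\wedge s^2}\Big),\qquad L=L_1\wedge(L_2+u),$$

$$a=\min\Big\{c\Big(\frac Ln\Big)^{(1-q)/2},\ c^{1/(2-q)},\ b\sqrt p\Big\},\qquad r=a^{1-\alpha}(a\wedge b)^{\alpha}.$$

**Theorem 1.** *Let $0\le q<1$ and $\tau>0$. For all $n\ge1$, $p\ge2$, $c>0$ and $1\le w\le\infty$,*

$$\mathcal R_w\asymp r^2+\delta^2,$$

*with constants depending only on $q$ and $\tau$. The lower bound holds already for Gaussian distributions. The upper bound is attained by one estimator that does not depend on $q$, $c$ or $w$.*

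For the spectral norm the formula simplifies.

**Corollary 1.** *For all $n\ge 1$, $p\ge 2$ and $c>0$,*

$$\mathcal R_2\asymp\min\Big\{1,\ \frac pn,\ c^2\Big(\frac1n\log\Big(e+\frac{p}{c^2n^q}\Big)\Big)^{1-q}+\frac{\log p}{n}\Big\}.$$

As an illustration, let $q=0$ and $1\le s\le p\le n$, and fix $w$. Then $n\mathcal R_w$ has the following order.

| | $s\le\sqrt p$ | $s\ge\sqrt p$ |
|---|---|---|
| $w=2$ | $s^2\log(ep/s^2)$ | $p$ |
| $1<w<\infty$ | $s^2\log(ep/s^2)$ | $s^{2-2\alpha}p^{\alpha}$ |
| $w=1,\infty$ | $s^2\log(ep/s)$ | $s^2\log(ep/s)$ |

Thus the operator norms, which share one rate in (1), separate at $s=\sqrt p$. For $w=1$ and $1\le s\le n\wedge p$, the first term in $a$ is the rate conjectured by Rigollet and Tsybakov.

The main difficulty lies in the upper bound. The threshold must be so low that many noise entries survive in every row, so row sums no longer control the error. The surviving entries are dependent, and condition on $X_1$ above allows arbitrary dependence between its coordinates. Classical matrix concentration inequalities lose a logarithm, which is exactly the factor at issue.

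Section 2 gives the random matrix bounds that overcome this difficulty. Section 3 proves the lower bound, and Section 4 constructs the estimator and states its risk. Section 5 discusses consequences, and Section 6 contains the remaining proofs.

*Conventions.* Rescaling the data multiplies $c$ by a constant, which changes $r$ by a bounded factor. We therefore take $\tau=2$. The letter $C$ denotes constants depending at most on $q$. For symmetric $A$ we use $\|A\|\le\|A\|_1\le\sqrt p\,\|A\|$ and the Riesz–Thorin inequality

$$\|A\|_w\le\|A\|_1^{1-\alpha}\|A\|^{\alpha}.\tag{2}$$

If $s\le1$, then $a\le1$ and $na^2\le s^2L_1\le C\log p$, so $r\le C\delta$. Since the parameter space grows with $c$, in proving the upper bound and the lower bound of order $r^2$ we may assume $s\ge1$. In that case

$$\log(e+p/n)\le L\le\log(e+p).\tag{3}$$

## 2. General bounds for masked sample covariance matrices

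Let $Y$ be a centered vector in $\mathbb R^p$ with covariance matrix $\Sigma$, such that $\|x^TY\|_{L^h}\le C_0\sqrt h\,|x|_2$ for all $x$ and all $h\ge1$. In this section constants depend on $C_0$, which is numerical in our application. For independent copies $Y_1,\dots,Y_m$, put

$$S=\frac1m\sum_{k=1}^mY_kY_k^T,\qquad Z=S-\Sigma .$$

Bernstein's inequality (see Vershynin, 2018) gives, for unit vectors $x,y$, all $z>0$ and all $1\le h\le 4m$,

$$\mathbb P\Big\{|x^TZy|>C\Big(\sqrt{\frac zm}+\frac zm\Big)\Big\}\le2e^{-z},\qquad \|x^TZy\|_{L^h}\le C\sqrt{\frac hm}.\tag{4}$$

Write $\circ$ for the entrywise product and $\rho(A)$ for the largest Euclidean norm of a row of $A$. Levina and Vershynin (2012) and Chen, Gittens and Tropp (2012) bounded $\|M\circ Z\|$ for a fixed mask $M$, with logarithmic factors in $p$. We remove these factors for the masks we need, starting from the following known result.

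**Lemma 1** (Brailovskaya and van Handel, 2024; Bandeira, Boedihardjo and van Handel, 2023). *Let $\Gamma$ be a sum of independent centered symmetric $p\times p$ matrices, each of norm at most $R$. Put $\sigma^2=\|\mathbb E\Gamma^2\|$ and $v^2=\sup_{\|U\|_F=1}\mathbb E(\operatorname{tr}U\Gamma)^2$. With probability at least $1-p^{-20}$,*

$$\|\Gamma\|\le C\{\sigma+v(\log p)^{3/2}+R(\log p)^2\}.$$

Indeed, let $G$ be the centered Gaussian matrix with the same covariance as $\Gamma$. Corollary 2.7 of the first paper gives

$$\|\Gamma\|\le\mathbb E\|G\|+C(v\sqrt z+R^{1/3}\sigma^{2/3}z^{2/3}+Rz)$$

with probability at least $1-pe^{-z}$. Corollary 2.2 of the second gives $\mathbb E\|G\|\le2\sigma+C\sqrt{\sigma v}(\log p)^{3/4}$. Take $z=21\log p$ and use Young's inequality.

In the next two lemmas we assume that

$$m\ge p^{19/20},\qquad |Y|_\infty^2\le C_0\Lambda,\qquad\text{where }\Lambda=\log(mp).\tag{5}$$

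The first says that a centered smooth function of $S$ acts much like a matrix of random signs.

**Lemma 2.** *Assume (5). Let $f:\mathbb R\to\mathbb R$ satisfy $|f'|\le C_0\sqrt m$ and $|f''|\le C_0m$, and apply $f$ entrywise. For every fixed symmetric $A$, with probability at least $1-2p^{-21}$,*

$$\|A\circ(f(S)-\mathbb Ef(S))\|\le Cp^{1/20}\rho(A).$$

The second says that a mask need only behave in this way against a short list of matrices.

**Lemma 3.** *Assume (5). There are symmetric matrices $A_0,\dots,A_\ell$, depending only on the law of $Y$, with $\ell\le Cp^{1/5}$ and $\rho(A_j)\le C$, that have the following property. For every fixed symmetric $M$ with entries in $[-2,2]$, with probability at least $1-Cp^{-20}$,*

$$\sqrt m\,\|M\circ Z\|\le C\Big\{\rho(M)+p^{19/40}+p^{3/10}\max_j\|M\circ A_j\|\Big\}.$$

The proof removes the leading eigendirections of the covariance of $YY^T$ before applying Lemma 1. Bansal, Jiang and Meka (2023) used such a removal in matrix discrepancy theory. Here the sub-Gaussian condition ensures that there are few of these directions, and Lemma 2 will show that our masks suppress them.

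## 3. Lower bound under the operator norms

**Theorem 2.** *The minimax risk under $\|\cdot\|_w^2$, over the distributions $N(0,\Sigma)$ with $\Sigma\in\mathcal G_q(c)$ and $\|\Sigma\|\le2$, is at least $(r^2+\delta^2)/C$.*

These distributions belong to $\mathcal P_q(2,c)$. We follow the two-directional argument of Cai and Zhou (2012a), which tests each row against a mixture over its possible supports. We change it in two ways. The perturbation is rectangular, with different row and column degrees, and this produces the dependence on $w$. The affinity is bounded by a convexity argument that needs no relation between $p$ and $n$.

*Proof.* Transposing the estimator exchanges $w$ with its conjugate exponent. We may therefore assume $w\le2$, so that $1/w=1-\alpha/2$.

*Step 1: Constructing the parameter set.* Let integers $1\le d\le h\le p/4$ and a number $\epsilon>0$ satisfy

$$2h\epsilon^q\le c,\qquad hd\epsilon^2\le\frac18,\qquad 4n\epsilon^2\le\log\Big(1+\frac{p}{8hd}\Big).\tag{6}$$

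Put $g=\lfloor p/(2h)\rfloor\ge2$, $p_1=gh$ and $p_2=gd$. Let $\mathcal U$ be the set of $p_1\times p_2$ zero-one matrices with all row sums equal to $d$ and all column sums at most $2h$. It contains a block diagonal matrix, so it is nonempty. For $\omega\in\{0,1\}^{p_1}$ and $U\in\mathcal U$, set

$$\Theta=\epsilon\operatorname{diag}(\omega)U,\qquad \Sigma=\begin{pmatrix}I&\Theta\\ \Theta^T&I\end{pmatrix}\oplus I_{p-p_1-p_2}.$$

Then $\Sigma\in\mathcal G_q(c)$ and $\|\Sigma-I\|^2\le\|\Theta\|_1\|\Theta\|_\infty\le2hd\epsilon^2\le1/4$. Draw $\omega$ and $U$ independently and uniformly.

**Lemma 4.** (i) *Condition on all rows of $U$ and all coordinates of $\omega$ except the $i$th. The two laws of the sample corresponding to $\omega_i=0$ and $\omega_i=1$ have total variation affinity at least $1/(2e)$.*

(ii) *The minimax risk over Gaussian distributions with diagonal $\Sigma$ and $\|\Sigma\|\le2$ is at least $\delta^2/C$.*

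*Step 2: Testing the rows.* Let $\hat\Theta$ be the block of an estimator $\hat\Sigma$ that corresponds to $\Theta$. Since $\Theta\mathbf 1=\epsilon d\,\omega$, define $\hat\omega_i=1\{(\hat\Theta\mathbf 1)_i>\epsilon d/2\}$. Then

$$\|\hat\Sigma-\Sigma\|_w^w\ge\frac{|(\hat\Theta-\Theta)\mathbf 1|_w^w}{p_2}\ge\frac{(\epsilon d/2)^w}{p_2}\sum_{i=1}^{p_1}1\{\hat\omega_i\ne\omega_i\}.$$

By Lemma 4(i), each indicator has mean at least $1/(4e)$. Since $p_1/p_2=h/d$, Jensen's inequality gives

$$\big(\mathbb E\|\hat\Sigma-\Sigma\|_w^2\big)^{1/2}\ge\frac{\epsilon h^{1/w}d^{1-1/w}}{8e}=\frac{(\epsilon h)^{1-\alpha}(\epsilon\sqrt{hd})^{\alpha}}{8e}.\tag{7}$$

*Step 3: Choosing the parameters.* In view of Lemma 4(ii), assume $s\ge1$. Put

$$\epsilon_*=\sqrt{L/n}\wedge\frac1a,\qquad h_*=\frac a{\epsilon_*}=a\sqrt{n/L}\ \vee\ a^2 .$$

If $h_*<4$, then $r\le a\le C\delta$ by (3), and Lemma 4(ii) suffices. Suppose $h_*\ge4$. The definition of $a$ gives $h_*\le p$, $h_*\epsilon_*^q\le c$ and $h_*\epsilon_*^2\le1$. Set

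$$d_*=1\vee\min\Big\{h_*,\ \frac1{h_*\epsilon_*^2},\ \frac{pe^{-L}}{h_*}\Big\}.$$

Then $1\le d_*\le h_*$ and $h_*d_*\epsilon_*^2\le1$. We claim that

$$n\epsilon_*^2\le2\log\Big(1+\frac p{h_*d_*}\Big).\tag{8}$$

There are three cases.

- If $d_*>1$, then $h_*d_*\le pe^{-L}$, and (8) follows from $n\epsilon_*^2\le L$.
- If $d_*=1$ and $n\epsilon_*^2\le1$, then (8) follows from $h_*\le p$.
- If $d_*=1$ and $n\epsilon_*^2>1$, then $h_*\le n\wedge s$. Hence $n\epsilon_*^2\le L_1\le\log(e+p/h_*)\le2\log(1+p/h_*)$.

By (8) and concavity of the logarithm, the values $\epsilon=\epsilon_*/8$, $h=\lfloor h_*/4\rfloor$ and $d=\lfloor d_*\rfloor\wedge h$ satisfy (6). They are within a factor $8$ of the starred values.

We have $\epsilon_*h_*=a$. If $\epsilon_*=1/a$, then $\epsilon_*^2h_*d_*\ge1$. Otherwise $\epsilon_*^2h_*d_*\ge\min\{a^2,1,Lpe^{-L}/n\}$, and

$$\frac{Lpe^{-L}}n\ge\frac{e^{-u}Lpe^{-L_2}}{n}\ge\frac{e^{-u}L\min\{p,n,s^2\}}{4n}\ge\frac{e^{-u}(a\wedge b)^2}4 .$$

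In both cases $(\epsilon_*\sqrt{h_*d_*})^\alpha\ge(a\wedge b)^\alpha/(2e)$, because $\alpha u=2$ when $u<\infty$ and $\alpha=0$ otherwise. Thus (7) is at least $r/C$. Together with Lemma 4(ii), this proves the theorem. ∎

## 4. Minimax upper bound

Let $m=\lfloor n/6\rfloor$. If $m<\log p$, our estimator is $\hat\Sigma=0$. Suppose now that $m\ge\log p$.

The vectors $Y_k=(X_{2k-1}-X_{2k})/\sqrt2$, $k\le3m$, are symmetrically distributed and sub-Gaussian, with covariance matrix $\Sigma$. Split them into three groups of size $m$. Let $S^{(1)},S^{(2)},S^{(3)}$ be the three second moment matrices, and put $Z^{(l)}=S^{(l)}-\Sigma$.

Fix an odd function $\psi\in C^3(\mathbb R)$ with $|\psi|\le1$, $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. For a sufficiently large numerical constant $\gamma\ge1$ and for $t\ge1$, define

$$\lambda=\gamma\sqrt{t/m},\qquad T=\psi(S^{(1)}/\lambda)\circ\psi(S^{(2)}/\lambda),\qquad \hat\Sigma(t)=T\circ S^{(3)}.$$

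The mask $T$ equals $1$ at entries that are clearly large, of either sign. At entries that are pure noise it is usually $0$, and otherwise has a nearly symmetric sign. This is the reason for using two odd factors.

We measure the bias by

$$\beta(x)=\max_i\sum_j(|\sigma_{ij}|\wedge x).$$

The function $\beta(x)$ is nondecreasing, and $\beta(x)/x$ is nonincreasing. The next three results through Theorem 3 use only the sub-Gaussian condition; no sparsity is assumed.

**Proposition 1.** *Let $2\log(e+p/m)\le t\le\frac1{20}\log p$. With probability at least $1-Cp^{-20}$, there are symmetric matrices $B$ and $N$ with*

$$\hat\Sigma(t)-\Sigma=B+N,\qquad \|B\|_1\le C\beta(\sqrt{t/m}),\qquad \|N\|\le C\sqrt{pe^{-t}/m}.$$

We now combine the thresholds. Put $t_k=2^k\log(e+p/m)$ for $k\ge0$, and let $K$ be the least $k\ge1$ with $t_k\ge\frac1{20}\log p$. Then $t_K\asymp\log p$. Define:

- $\hat\Sigma_0=S^{(3)}$ if $m\ge p$, and $\hat\Sigma_0=0$ otherwise;
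- $\hat\Sigma_k=\hat\Sigma(t_k)$ for $1\le k<K$;
- $\hat\Sigma_K$ is $S^{(3)}$ hard thresholded at $\gamma\sqrt{\log p/m}$, as in Bickel and Levina (2008).

Put $\nu_k=\gamma'\sqrt{pe^{-t_k}/m}$, where $\gamma'$ is a second sufficiently large numerical constant. Note that $\nu_0\asymp b$ and $\nu_{k+1}\le e^{-1/2}\nu_k$. For $0\le k<K$, let $D_k$ solve the convex program

$$\text{minimize }\|D\|_1\text{ over symmetric }D,\quad\text{subject to }\|\hat\Sigma_k-\hat\Sigma_{k+1}-D\|\le2\nu_k .$$

Ties are broken by least Frobenius norm. Our estimator is

$$\hat\Sigma=\hat\Sigma_K+\sum_{k=0}^{K-1}D_k.\tag{9}$$

It starts from the classical estimator and, at each lower threshold, adds the smallest correction that the data require. It balances bias and noise at all scales at once, in the following sense. Write $\beta_k=\beta(\sqrt{t_k/m})$.

**Theorem 3.** *Let $m\ge\log p$. With probability at least $1-Cp^{-19}$, for every $0\le j\le K$ there are symmetric matrices $P_j,Q_j$ with*

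$$\hat\Sigma-\Sigma=P_j+Q_j,\qquad \|P_j\|_1\le C\sum_{k=1}^j\beta_k,\qquad \|Q_j\|\le C\nu_j,$$

*and $P_0=Q_K=0$.*

Interpolating between these decompositions gives the risk bound.

**Theorem 4.** *For all $n,p,c,q,w$ as in Theorem 1,*

$$\sup_{\mathcal P_q(2,c)}\mathbb E\|\hat\Sigma-\Sigma\|_w^2\le C(r^2+\delta^2).$$

Theorems 2 and 4 together prove Theorem 1.

## 5. Discussions

Theorem 1 shows that (1) is correct whenever its right side is bounded and $n\wedge s^2\le p^{1-\eta}$ for a fixed $\eta>0$. In particular, the radius condition of Cai and Zhou can be relaxed by a factor $\log p$, and $p$ may be much smaller than $n$. When $s=\sqrt p$ and $n\ge p$, formula (1) overstates the spectral norm risk by a factor $(\log p)^{1-q}$.

The change at $s=\sqrt p$ parallels the one for estimating the sum of a sparse vector (Collier, Comminges and Tsybakov, 2017). This is natural, since the lower bound in Section 3 comes from estimating row sums.

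The matrices in Section 3 satisfy $\sum_{i\ne j}|\sigma_{ij}|^q\le c$ for every $j$, with $0^0=0$. Hence Theorem 1 also holds for the strong $\ell_q$ balls of Bickel and Levina (2008). Replacing $\hat\Sigma$ by a nearest positive semidefinite matrix in $\|\cdot\|_w$ at most doubles the error in that norm.

Like the estimator of Cai and Zhou, (9) uses the value of $\tau$. Its constants have not been tuned for practical use. We do not know whether ordinary thresholding at one level, without sample splitting, attains the rate of Corollary 1 for all sub-Gaussian distributions.

## 6. Proofs

### 6.1. Proof of Lemma 2

Write $W=YY^T-\Sigma$ and $W_k=Y_kY_k^T-\Sigma$. Under (5), the entries of $W$ are bounded by $C\Lambda$, and

$$\Lambda^i/\sqrt m\le C(\log p)^ip^{-19/40},\qquad i=1,2.\tag{10}$$

For symmetric $A$ and a unit vector $x$, the Cauchy–Schwarz inequality gives

$$\mathbb E|(A\circ YY^T)x|_2^2=\sum_i\mathbb E\Big[Y_{(i)}^2\Big(\sum_jA_{ij}x_jY_{(j)}\Big)^2\Big]\le C\sum_{i,j}A_{ij}^2x_j^2\le C\rho(A)^2,$$

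where $Y_{(i)}$ denotes the $i$th coordinate of $Y$. Centering can only decrease the left side. Thus, as in Chen, Gittens and Tropp (2012),

$$\|\mathbb E(A\circ W)^2\|\le C\rho(A)^2.\tag{11}$$

Let $\mathbb E_k$ denote expectation given $Y_1,\dots,Y_k$, and put $\Xi_k=(\mathbb E_k-\mathbb E_{k-1})f(S)$. Expand $f(S)$ entrywise around $S-W_k/m$, which does not depend on $Y_k$. This gives

$$\Xi_k=m^{-1/2}G_k\circ W_k+\Xi_k',\qquad G_k=m^{-1/2}\mathbb E_{k-1}f'(S-W_k/m).$$

The entries of $G_k$ are bounded by $C$, and those of $\Xi_k'$ by $C\Lambda^2/m$.

If a symmetric matrix $V$ has entries bounded by $\mu$, then $\|A\circ V\|\le\mu\|A\|_1\le\mu\sqrt p\,\rho(A)$. Put $R=C\rho(A)\Lambda^2\sqrt{p/m}$. Using (11), we obtain

$$\|A\circ\Xi_k\|\le R,\qquad\Big\|\sum_k\mathbb E_{k-1}(A\circ\Xi_k)^2\Big\|\le\varsigma^2:=C\{\rho(A)^2+R^2\}.$$

The matrix Freedman inequality (Tropp, 2011) states that, under these two bounds,

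$$\mathbb P\Big\{\Big\|\sum_kA\circ\Xi_k\Big\|\ge z\Big\}\le2p\exp\Big(-\frac{z^2/2}{\varsigma^2+Rz/3}\Big).$$

Take $z=C(\rho(A)+R)\log p$. By (10), $z\le C\rho(A)p^{1/40}(\log p)^3\le C\rho(A)p^{1/20}$. ∎

### 6.2. Proof of Lemma 3

Equip the symmetric matrices with the trace inner product. Let $\mathcal C$ be the covariance operator of $W$, with eigenvalues $\mu_1\ge\mu_2\ge\cdots$ and orthonormal eigenvectors $U_j$. It is dominated by the second moment operator of $YY^T$. Hence, for an independent copy $Y'$ of $Y$,

$$\sum_j\mu_j^2\le\mathbb E(Y^TY')^4\le C\,\mathbb E|Y|_2^4\le Cp^2.$$

The number $\ell$ of eigenvalues exceeding $p^{9/10}$ is therefore at most $Cp^{1/5}$. For $1\le j\le\ell$, put

$$\xi_j=\mu_j^{-1/2}\langle W,U_j\rangle,\qquad A_j=\mu_j^{1/2}U_j=\mathbb E(\xi_jYY^T).$$

The $\xi_j$ are centered and orthonormal in $L^2$. By the Cauchy–Schwarz inequality, $|x^TA_jy|\le C$ for unit $x,y$, so $\rho(A_j)\le\|A_j\|\le C$. Also

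$$|\xi_j|\le p^{-9/20}\|W\|_F\le C\Lambda p^{11/20}.$$

Put $A_0=p^{-1/2}\mathbf 1\mathbf 1^T$ and $\kappa=\max_{0\le j\le \ell}\|M\circ A_j\|$. Decompose

$$W=\sum_{j=1}^\ell\xi_jA_j+W'.$$

The remainder $W'$ is uncorrelated with the $\xi_j$, and its covariance operator has norm at most $p^{9/10}$. Let $\xi_{jk}$ and $W_k'$ be these quantities computed from $Y_k$.

By the scalar Bernstein inequality and (10), with probability at least $1-Cp^{-20}$,

$$\max_j\Big|m^{-1/2}\sum_k\xi_{jk}\Big|\le C\Big(\sqrt{\log p}+\frac{\Lambda p^{11/20}\log p}{\sqrt m}\Big)\le Cp^{3/40}(\log p)^2 .$$

The leading directions thus contribute at most $C\kappa p^{11/40}(\log p)^2\le C\kappa p^{3/10}$ to $\sqrt m\|M\circ Z\|$.

It remains to apply Lemma 1 to $\Gamma=m^{-1/2}\sum_kM\circ W_k'$. Orthogonality gives

$$\mathbb E(M\circ W)^2=\mathbb E(M\circ W')^2+\sum_{j=1}^\ell(M\circ A_j)^2,$$

so $\sigma\le C\rho(M)$ by (11). Since $\|M\circ U\|_F\le2\|U\|_F$, we have $v\le2p^{9/20}$.

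Finally, $M\circ YY^T=\operatorname{diag}(Y)M\operatorname{diag}(Y)$, so $\|M\circ W\|\le C\Lambda\|M\|\le C\Lambda\sqrt p\,\kappa$. Adding the $\ell$ leading terms gives $\|M\circ W'\|\le C\Lambda p^{3/4}\kappa$. By (10) we may take $R=C\kappa p^{11/40}\log p$. Lemma 1 yields

$$\|\Gamma\|\le C\{\rho(M)+p^{19/40}+p^{3/10}\kappa\},$$

as required. ∎

### 6.3. Proof of Lemma 4

We use two standard facts. First, the affinity of $P$ and $Q$ is at least $\{2\int(dQ/dP)^2dP\}^{-1}$ (Tsybakov, 2009, Section 2.4). Second, let $\phi_A$ be the density of $N(0,I+A)$. If $\|A\|,\|A'\|<1$, Gaussian integration gives

$$\int\frac{\phi_A\phi_{A'}}{\phi_0}=\det(I-AA')^{-1/2}.\tag{12}$$

(i) Let $F$ be the set of columns in which the other rows of $U$ have fewer than $2h$ ones. At most $p_1d/(2h)=p_2/2$ columns lie outside $F$, so $|F|\ge p_2/2\ge d$. Conditionally, the support $J$ of the $i$th row of $U$ is a uniform $d$-subset of $F$.

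Let $\Sigma_0$ and $\Theta_0$ be the matrices corresponding to $\omega_i=0$. They do not depend on $J$, and $\Sigma_0e_i=e_i$. When $\omega_i=1$, the covariance matrix is

$$\Sigma_0+\epsilon(e_i\mathbf 1_J^T+\mathbf 1_Je_i^T),$$

where $J$ is viewed as a subset of the second block of coordinates. The corresponding diagonal block of $\Sigma_0^{-1}$ is

$$\Omega=(I-\Theta_0^T\Theta_0)^{-1}=\sum_{k\ge0}(\Theta_0^T\Theta_0)^k.$$

The row sums of $\Theta_0^T\Theta_0$ are at most $2hd\epsilon^2\le1/4$. So $\Omega$ is symmetric and entrywise nonnegative, with row sums at most $2$.

After multiplying the data by $\Sigma_0^{-1/2}$, the perturbations corresponding to $J$ and $J'$ become $A=e_ix^T+xe_i^T$ and $A'=e_ix'^T+x'e_i^T$. Here $x,x'\perp e_i$ have norm at most $1/2$, and

$$z:=x^Tx'=\epsilon^2\mathbf 1_J^T\Omega\mathbf 1_{J'}\in[0,1/4].$$

Since $AA'=z\,e_ie_i^T+xx'^T$, the integral (12) equals $(1-z)^{-1}$. The second moment of the likelihood ratio of the whole sample is therefore

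$$\mathbb E(1-z)^{-n}\le\mathbb Ee^{2nz},$$

where $J$ and $J'$ are independent.

Fix $J'$ and put $y=\Omega\mathbf 1_{J'}$. Then $0\le y_k\le2$ and $\sum_ky_k\le2d$. Maclaurin's inequality for elementary symmetric means, followed by convexity of the exponential on $[0,2]$, gives

$$\mathbb E_J\prod_{k\in J}e^{2n\epsilon^2y_k}\le\Big(\frac1{|F|}\sum_{k\in F}e^{2n\epsilon^2y_k}\Big)^d\le\exp\Big\{\frac{d^2}{|F|}\big(e^{4n\epsilon^2}-1\big)\Big\}.$$

Now $d^2/|F|\le2d/g\le8hd/p$. By (6), the right side is at most $e$, which proves (i).

(ii) Put $\epsilon=\delta/2$. Compare $\Sigma=I$ with the uniform mixture over $\Sigma=I+\epsilon e_je_j^T$, $1\le j\le p$. By (12), the second moment of the likelihood ratio is

$$1-\frac1p+\frac{(1-\epsilon^2)^{-n/2}}p\le1+\frac{e^{n\epsilon^2}}p\le2.$$

Every alternative is at distance $\epsilon$ from $I$ in $\|\cdot\|_w$. Le Cam's method proves (ii). ∎

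### 6.4. Proof of Proposition 1

The assumption on $t$ implies

$$m\ge p^{19/20},\qquad pe^{-t}\ge p^{19/20},\qquad t\le m,\qquad pte^{-t}\le pe^{-t/2}\le m .$$

It is enough to find a decomposition with the stated bound on $N$ and with

$$\|B\|_1\le C\beta(\lambda)+Cp^{1/20}/\sqrt m.\tag{13}$$

Indeed, $\beta(\lambda)\le\gamma\beta(\sqrt{t/m})$. We can then move a scalar multiple of $B$, of $\ell_1$ norm at most $Cp^{1/20}/\sqrt m$, into $N$.

*Step 1: Truncation.* Replace $Y$ by $Y1\{|Y|_\infty^2\le C_0\Lambda\}$, with $C_0$ a large numerical constant. The new vector is sub-Gaussian, and it is centered because $Y$ is symmetric. With probability at least $1-3p^{-21}$, none of the $3m$ observations changes. The entries of $\Sigma$ change by at most $C(mp)^{-10}$, which (13) absorbs. We may therefore assume (5).

*Step 2: The decomposition.* Put $f=\psi(\cdot/\lambda)$, $\Psi_l=f(S^{(l)})$, $\bar\Psi=\mathbb E\Psi_1$ and $\bar T=\mathbb ET=\bar\Psi\circ\bar\Psi$. Since $\lambda\ge m^{-1/2}$, we have $|f^{(i)}|\le Cm^{i/2}$ for $i\le3$. Let $H_{ij}=1\{|\sigma_{ij}|\le\lambda/2\}$, and define

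$$M=H\circ(T-\bar T),\qquad N=M\circ Z^{(3)},\qquad B=(T\circ\Sigma-\Sigma)+(T-M)\circ Z^{(3)}.$$

Then $\hat\Sigma(t)-\Sigma=B+N$.

*Step 3: Bounding $B$.* The entry $Z_{ij}^{(1)}$ is an average of $m$ centered variables with bounded third moments. Replace these variables by their negatives one at a time, as in Lindeberg's method. The first two moments do not change, so

$$|\mathbb Ef(Z_{ij}^{(1)})-\mathbb Ef(-Z_{ij}^{(1)})|\le Cm\cdot m^{3/2}\cdot m^{-3}=Cm^{-1/2}.$$

Since $f$ is odd and $C/\lambda$-Lipschitz, it follows that $|\bar\Psi_{ij}|\le C(|\sigma_{ij}|/\lambda+m^{-1/2})$. Put $\pi_{ij}=1\wedge(|\sigma_{ij}|/\lambda+1/m)$. Then $\bar T_{ij}\le C\pi_{ij}$, and hence $|(T-M)_{ij}|\le C\pi_{ij}$.

If $T_{ij}\ne1$ and $\sigma_{ij}\neq0$, then $\operatorname{sign}(\sigma_{ij})S_{ij}^{(l)}<2\lambda$ for $l=1$ or $l=2$. Consequently

$$|(T_{ij}-1)\sigma_{ij}|\le2\min\big\{|\sigma_{ij}|,\ 2\lambda+|Z_{ij}^{(1)}|+|Z_{ij}^{(2)}|\big\}.\tag{14}$$

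As $\pi_{ij}=1$ when $|\sigma_{ij}|>\lambda$, these bounds give

$$|B_{ij}|\le C(|\sigma_{ij}|\wedge\lambda)+C\pi_{ij}\sum_{l=1}^3|Z_{ij}^{(l)}|.$$

Fix $i$ and $l$, and let $h=\lceil\log p\rceil\le m$. If $|J|\le h$, then $\sum_{j\in J}|Z_{ij}^{(l)}|$ is the maximum of at most $2^h$ variables $e_i^TZ^{(l)}y$ with $|y|_2\le\sqrt h$. By (4), its $L^h$ norm is at most $Ch/\sqrt m$.

The vector $(\pi_{ij})_j$, divided by $1\vee(\sum_j\pi_{ij}/h)$, is a convex combination of indicators of such sets $J$. Minkowski's and Markov's inequalities now give, with probability at least $1-p^{-21}$,

$$\sum_j\pi_{ij}|Z_{ij}^{(l)}|\le\frac C{\sqrt m}\Big(h+\sum_j\pi_{ij}\Big)\le\frac C{\sqrt m}\Big(h+\frac{\beta(\lambda)}\lambda+\frac pm\Big).$$

A union bound over $i$ and $l$ proves (13).

*Step 4: The rows of the mask.* If $H_{ij}=1$ and $T_{ij}\ne0$, then $|Z_{ij}^{(1)}|>\lambda/2$. Put $d=\lceil pe^{-t}\rceil$. Suppose that row $i$ has at least $d$ such entries. Then

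$$e_i^TZ^{(1)}y>\lambda\sqrt d/2$$

for some unit vector $y$ with $d$ nonzero coordinates, each equal to $\pm d^{-1/2}$.

There are at most $p(2ep/d)^d\le pe^{d(t+2)}$ such pairs $(i,y)$. Also $dt\le2m$ and $\log p\le Cd$. Apply (4) with $z$ a large constant multiple of $dt$. If $\gamma$ is large enough, then with probability at least $1-2p^{-20}$ no row has $d$ such entries.

When $H_{ij}=1$, (4) also gives $\bar T_{ij}\le\mathbb P(|Z_{ij}^{(1)}|>\lambda/2)\le2e^{-t}$. On the preceding event, therefore,

$$\rho(M)^2\le2d+8pe^{-2t}\le Cpe^{-t}.$$

*Step 5: Bounding $N$.* For each matrix $A_j$ of Lemma 3,

$$M\circ A_j=(A_j\circ H\circ\Psi_2)\circ(\Psi_1-\bar\Psi)+(A_j\circ H\circ\bar\Psi)\circ(\Psi_2-\bar\Psi).$$

Apply Lemma 2 to both terms, conditioning on $\Psi_2$ in the first. With probability at least $1-Cp^{-20}$, we obtain $\max_j\|M\circ A_j\|\le Cp^{1/20}$.

The mask $M$ is independent of $Z^{(3)}$. Lemma 3, applied conditionally on $M$, gives

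$$\sqrt m\,\|N\|\le C\big(\sqrt{pe^{-t}}+p^{19/40}+p^{7/20}\big)\le C\sqrt{pe^{-t}}$$

outside a further event of probability $Cp^{-20}$. ∎

### 6.5. Proof of Theorem 3

We first show that, with probability at least $1-Cp^{-19}$, there are symmetric matrices $B_k,N_k$ for $0\le k\le K$ with

$$\hat\Sigma_k-\Sigma=B_k+N_k,\qquad\|B_k\|_1\le C\beta_k,\qquad\|N_k\|\le\nu_k,\qquad B_0=N_K=0.\tag{15}$$

For $1\le k<K$ this is Proposition 1, with $\gamma'$ large enough.

For $k=0$ and $m<p$, it follows from $\|\Sigma\|\le C$. For $k=0$ and $m\ge p$, inequality (4) and a net of the sphere give $\|Z^{(3)}\|\le C\sqrt{p/m}$ with probability at least $1-2e^{-p}$.

For $k=K$, put $\lambda=\gamma\sqrt{\log p/m}$. By (4), all entries of $Z^{(3)}$ are at most $\lambda/2$ in magnitude with probability at least $1-2p^{-20}$. On that event each entry of $\hat\Sigma_K-\Sigma$ is at most $\frac32(|\sigma_{ij}|\wedge\lambda)$ in magnitude. Since $K\le C\log p$, a union bound proves (15).

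On the event (15), the matrix $B_k-B_{k+1}$ is feasible in the program defining $D_k$. Hence $\|D_k\|_1\le C\beta_{k+1}$. Put $F_k=\hat\Sigma_k-\hat\Sigma_{k+1}-D_k$, so that $\|F_k\|\le2\nu_k$. Since $\hat\Sigma_j=\hat\Sigma_K+\sum_{k=j}^{K-1}(D_k+F_k)$, definition (9) gives

$$\hat\Sigma-\Sigma=\Big(B_j+\sum_{k=0}^{j-1}D_k\Big)+\Big(N_j-\sum_{k=j}^{K-1}F_k\Big).$$

Take the two brackets as $P_j$ and $Q_j$, and use the geometric decay of $\nu_k$. ∎

### 6.6. Proof of Theorem 4

Assume $s\ge1$, and write $a_0=c(L/n)^{(1-q)/2}$ and $\Delta=\hat\Sigma-\Sigma$.

*Preliminary bounds.* For $\Sigma\in\mathcal G_q(c)$, comparison with an integral gives $\sum_{j\ne i}(|\sigma_{ij}|\wedge x)\le cx^{1-q}/(1-q)$. Moreover, $|\sigma_{ij}|\le(|\sigma_{ij}|\wedge x)+\sigma_{ij}^2/x$ and $\sum_j\sigma_{ij}^2\le\|\Sigma\|^2\le C$. Taking $x=c^{-1/(2-q)}$ shows that $\sum_{j\ne i}|\sigma_{ij}|\le Cc^{1/(2-q)}$. Hence, for all $x>0$,

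$$\beta(x)\le x+C\min\{cx^{1-q},\ c^{1/(2-q)}\}.\tag{16}$$

Each of the three terms defining $a$ is at least $\min\{n,s,p\}/\sqrt n$. For the second term, put $x=n\wedge s$ and note that $(x/\sqrt n)^{2-q}=xn^{-q/2}(x/n)^{1-q}\le c$. It follows that

$$a\ge\frac{pe^{-L_1}}{\sqrt n},\qquad (a\wedge b)^2\ge\frac{\min\{n,s^2,p\}}n\ge\frac{pe^{-L_2}}n.\tag{17}$$

*The case $m<\log p$.* Here $n\le C\log p$, so $b\asymp\delta\asymp1$, and $L\ge n/C$ by (3). The estimator is $0$, and

$$\|\Sigma\|\le C,\qquad \|\Sigma\|_1\le C\min\{1+c^{1/(2-q)},\sqrt p\}.$$

If $c\le1$, the loss is bounded by a constant. If $c>1$, then $a\asymp c^{1/(2-q)}\wedge\sqrt p\ge1$, and (2) gives $\|\Sigma\|_w\le Cr$.

From now on $m\ge\log p$, so that $m\asymp n$ and $\delta=\sqrt{\log p/n}\le b$.

*The exceptional event.* By (14) and the definitions of $\hat\Sigma_0$ and $\hat\Sigma_K$, the $(i,j)$ entry of every $\hat\Sigma_k-\Sigma$ is at most $C(\sqrt{p/m}+\sum_l|Z_{ij}^{(l)}|)$ in magnitude. The matrix $\hat\Sigma_k-\hat\Sigma_{k+1}$ is always feasible in the program defining $D_k$. Therefore

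$$\|\Delta\|_w\le\|\Delta\|_1\le2\sum_{k=0}^K\|\hat\Sigma_k-\Sigma\|_1 .$$

By (4), the right side has $L^4$ norm at most $Cp^3/\sqrt m$. By the Cauchy–Schwarz inequality, the exceptional event in Theorem 3 contributes at most $Cp^{6-19/2}/m\le C\delta^2$ to the risk.

It remains to prove $\|\Delta\|_w\le C(r+\delta)$ on the event of Theorem 3. Taking $j=0$ there gives $\|\Delta\|\le Cb$. If $a=b\sqrt p$, then also $\|\Delta\|_1\le Ca$, and (2) finishes the proof. Assume now that $a=a_0\wedge c^{1/(2-q)}$.

*Choosing a scale.* Let $j$ be the least index in $\{1,\dots,K\}$ with $t_j\ge2L$, or let $j=K$ if there is none. By (3), $t_j\le CL$. Put $\bar a=a+\delta$. We claim that

$$\sum_{k=1}^j\beta_k\le C\bar a.\tag{18}$$

If $a=a_0$, this follows by summing the two geometric series in (16), using $t_j\le CL$ and $t_j\le C\log p$.

Otherwise $c^{1/(2-q)}<a_0$, which means $c>(n/L)^{1-q/2}$. Then $n\wedge s\ge n/L$, so

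$$L\le L_1\le t_0+\log L\le t_0+L/2 .$$

Hence $t_2\ge2L$ and $j\le2$. Now (18) follows from the second term of the minimum in (16).

By (18), $\|P_j\|_1\le C\bar a$. Also $\|P_j\|\le\|\Delta\|+\|Q_j\|\le Cb$. Thus (2) gives

$$\|P_j\|_w\le C\bar a^{1-\alpha}(\bar a\wedge b)^\alpha\le C(r+\delta).\tag{19}$$

The last inequality is seen by considering $a\le\delta$ and $a>\delta$ separately.

*Bounding $Q_j$.* If $j=K$, then $Q_j=0$. Suppose $j<K$, so that $t_j\ge2L$.

If $L=L_1$, then (17) gives

$$\|Q_j\|_1\le\sqrt p\,\|Q_j\|\le Cpe^{-L_1}/\sqrt n\le Ca.$$

Since also $\|Q_j\|\le Cb$, (2) yields $\|Q_j\|_w\le Cr$.

If $L=L_2+u$, then $u<\infty$. We use the telescoping argument of the real interpolation method (Bergh and Löfström, 1976). Write

$$Q_j=\sum_{k=j}^{K-1}V_k,\qquad V_k=Q_k-Q_{k+1}=P_{k+1}-P_k .$$

We have $\beta_k\le2^{k-j}\beta_j$ for $k\ge j$, so (18) gives $\|V_k\|_1\le C2^{k-j}\bar a$. Moreover, $t_k/2\ge L_2/2+2^{k-j}u$, so (17) gives

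$$\|V_k\|\le C\nu_k\le C(a\wedge b)\exp(-2^{k-j}u).$$

Apply (2) to each $V_k$ and use $\alpha u=2$. Then

$$\|Q_j\|_w\le C\bar a^{1-\alpha}(a\wedge b)^\alpha\sum_{i\ge0}2^i\exp(-2^{i+1})\le C(r+\delta).$$

Together with (19), this completes the proof. ∎

### 6.7. Proof of Corollary 1

For $w=2$ we have $r=\min\{a_0,c^{1/(2-q)},b\}$, with $a_0$ as in Section 6.6. If $s\le1$, both sides of the claimed relation are of order $\delta^2$. If $s^2\ge n$, both are of order $b^2$, by (17).

Let $1\le s^2\le n$. Then $L\asymp\log(e+p/s^2)$. Since $\delta\le b$, it only remains to remove the term $c^{1/(2-q)}$ from the minimum. This term matters only if $c^{1/(2-q)}<a_0\wedge1$, that is, if $(n/L)^{1-q/2}<c<1$. In that case $L>n$. By (3), $\delta\asymp1$, and both sides are of order one. ∎
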